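\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NM}{\mathcal{NM}}
\newcommand{\F}{\mathbb F}
\newcommand{\La}{\Lambda^2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Nilpotency Class in Small $nm$-Stable Compact $G$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A small $nm$-stable compact $G$-group of rank $\omega^{\alpha_1}\cdot n_1+\dots+\omega^{\alpha_k}\cdot n_k$ has an open nilpotent subgroup of class at most $n_1+\dots+n_k$. The bound is attained in rank $\omega+1$, so such a group need not be abelian-by-finite; this disproves a conjecture of Krupi\'nski.
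\end{abstract}
\maketitle

\section{Introduction}
A {\em compact $G$-group} is a compact Hausdorff group $H$ on which a Polish group $G$ acts continuously by automorphisms. It is {\em small} if $G$ has only countably many orbits on $H^n$ for every $n$. Smallness alone does not bring $H$ close to being abelian, as one sees by letting the full symmetric group act on a countable power of a finite group. Krupi\'nski \cite{K1} therefore introduced {\em $nm$-stability}, a topological counterpart of superstability which comes with an ordinal-valued rank $\NM$. He showed that small $nm$-stable compact $G$-groups are soluble-by-finite, and conjectured that they are abelian-by-finite. For compact $G$, which is Newelski's setting \cite{Ne}, this is a theorem of Wagner \cite{Wa}. For arbitrary $G$ the strongest results we know of are due to Krupi\'nski and Wagner \cite{KW}: the group $H$ is always nilpotent-by-finite, and it is abelian-by-finite if its rank is finite or of the form $\omega^\alpha$. They also found abelian examples of infinite ordinal rank.

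We shall show that the conjecture is false. We first bound the nilpotency class of a suitable open subgroup in terms of the Cantor normal form of the rank (Theorem \ref{bound}). The least rank at which this bound exceeds one is $\omega+1$, and we construct a small $nm$-stable compact $G$-group of precisely that rank with no abelian subgroup of finite index (Theorem \ref{example}). The construction also refutes the companion conjecture that small $nm$-stable compact $G$-rings are null-by-finite; see \cite{K2} and the introduction of \cite{DK}.

The bound comes from an idea of Palac\'in and Wagner \cite{PW}. They observed that, in a simple theory, one subgroup almost centralises another exactly when a pair of independent generic elements commutes, so that the relation is symmetric. Applying this along a series of subgroups of monomial rank, they bounded the virtual nilpotency class of the Fitting subgroup of a supersimple group. In our setting genericity is a matter of Baire category, and symmetry survives (Proposition \ref{sym}). Instead of subgroups of monomial rank and indecomposability we use quotients, together with a form of the $\alpha$-connected components of Berline and Lascar \cite{BL}.

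This argument also tells us where to look. In rank $\omega+1$ it leaves room for a central extension of a group $V$ of rank one by a group $W$ of rank $\omega$. We shall take for $W$ a compactification of the exterior square of $V$, and here other tools are needed. The Pontryagin dual of the example is built by amalgamation with strong embeddings, in the manner of Fra\"iss\'e and Hrushovski. As in Baudisch's work \cite{Ba}, the objects are vector spaces with a subspace of the exterior square, but there is no predimension. The main difficulty is smallness, since we have to classify {\em all} tuples of a compact group and not just a comeagre set of them. For this we combine a Chevalley--Warning argument with a local criterion for an alternating form to have bounded rank.

The construction is self-contained, apart from Effros' theorem \cite{Ef}: if a Polish group acts continuously on a Polish space, then the orbit map onto any non-meagre orbit is open.

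\section{Rank and symmetry}
Let $H$ be a small compact $G$-group. For finite $C\subseteq H$ we write $G_C$ for the pointwise stabiliser of $C$, and $Ch$ for $C\cup\{h\}$.

\begin{definition}[\cite{K1}]
Let $C\subseteq D$ be finite. An element $h$ is {\em $nm$-independent} of $D$ over $C$ if $G_DG_{Ch}$ is non-meagre in $G_C$. The rank $\NM$ is the associated foundation rank: $\NM(h/C)\ge\alpha+1$ if there is a finite $D\supseteq C$ such that $h$ is not independent of $D$ over $C$ and $\NM(h/D)\ge\alpha$. We put $\NM(H)=\sup_{h\in H}\NM(h/\emptyset)$, and call $H$ {\em $nm$-stable} if this is an ordinal.
\end{definition}

Passing to an open subgroup $G^*$ of $G$ affects neither smallness nor independence. Indeed, $G^*$ has countable index, and $G_DG_{Ch}$ is a countable union of two-sided translates of $G^*_DG^*_{Ch}$. We shall therefore call a closed subgroup, or a continuous homomorphism, {\em definable} if it is invariant under an open subgroup of some $G_C$. In particular, open subgroups of $H$ are definable. The rank extends to definable sections of $H$, and does not depend on the parameters used to define them.

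\begin{fact}[\cite{K1}, see also \cite{KW}]\label{lascar}
A small $nm$-stable compact $G$-group is profinite and second countable. Its definable sections have the following properties.
\begin{enumerate}
\item $\NM(L)=0$ if and only if $L$ is finite.
\item If $L$ embeds definably in $L'$, then $\NM(L)\le\NM(L')$.
\item If $K$ is a definable normal subgroup of $L$, then
$$\NM(K)+\NM(L/K)\le\NM(L)\le\NM(K)\oplus\NM(L/K),$$
where $\oplus$ is the natural sum of ordinals. In particular, $\NM(K)=\NM(L)$ if and only if $K$ has finite index in $L$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{KW}]\label{kw}
A small $nm$-stable compact $G$-group has an open nilpotent subgroup. If its rank is finite, it has an open abelian subgroup. The same therefore holds for its definable sections.
\end{fact}

Here is the symmetry principle of \cite{PW}, in a form suited to iterated commutators.

\begin{proposition}\label{sym}
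Let $L_0,\dots,L_j$ be second countable profinite groups, and $\beta$ a continuous map from their product to an abelian profinite group, which is a homomorphism in each variable. For any $i\le j$ the following are equivalent.
\begin{enumerate}
\item For a non-meagre set of values of the other variables, the kernel of $\beta$ in $L_i$ has finite index.
\item $\beta$ vanishes on a non-meagre set.
\item $\beta$ vanishes on a product of open subgroups.
\end{enumerate}
In particular, {\rm(1)} does not depend on $i$.
\end{proposition}
\begin{proof}
Assume (1). As $L_i$ has only countably many open subgroups, one of them lies in the kernel for a non-meagre set of values of the other variables. That set is closed, so it has interior, and (2) follows. If (2) holds, the closed set of zeros of $\beta$ contains a product of cosets of open subgroups. Taking differences in one variable after another gives (3). Clearly (3) implies (1).
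\end{proof}

\section{Bounding the nilpotency class}
In this section $H$ is an infinite small $nm$-stable compact $G$-group, and
$$\NM(H)=\omega^{\alpha_1}\cdot n_1+\dots+\omega^{\alpha_k}\cdot n_k,\qquad\alpha_1>\dots>\alpha_k,\quad 0<n_i<\omega.$$
We write $[K,{}_jH]$ for $[K,H,\dots,H]$, with $j$ copies of $H$.

\begin{lemma}\label{leading}
Let $N$ be a definable normal subgroup of infinite index, and $\omega^\alpha\cdot m$ the leading term of $\NM(H/N)$. Then $\alpha=\alpha_i$ and $m\le n_i$ for some $i$.
\end{lemma}
\begin{proof}
The two bounds for $\NM(H)$ in Fact \ref{lascar}(3) have the same terms of exponent at least $\alpha$, and their coefficient at $\omega^\alpha$ is at least $m$. Every ordinal between them shares these terms.
\end{proof}

Call a definable normal subgroup $K$ {\em $\alpha$-connected} if, whenever $H_0\le H$ is open and $L\le K\cap H_0$ is a definable normal subgroup of $H_0$ with $\NM((K\cap H_0)/L)<\omega^\alpha$, the index of $L$ in $K$ is finite.

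\begin{lemma}\label{central}
Suppose $H$ is nilpotent. Let $N\le K$ be definable normal subgroups such that $K$ is $\alpha$-connected and $\NM(K/N)<\omega^\alpha\cdot(n+1)$. Then $[K\cap H_0,{}_nH_0]\le N$ for some open $H_0\le H$.
\end{lemma}
\begin{proof}
Let $d$ be minimal such that $[K\cap H_0,{}_dH_0]\le N$ for some open $H_0$. Intersecting all groups with $H_0$, we may assume $H_0=H$. Let $K_j$ be the closure of $[K,{}_jH]N$, so that $K_0=K$ and $K_d=N$.

Suppose $\NM(K_j/K_{j+1})<\omega^\alpha$ for some $j<d$. The map
$$\beta:K\times H^j\to K_j/K_{j+1},\qquad(x,h_1,\dots,h_j)\mapsto[x,h_1,\dots,h_j]K_{j+1}$$
is a homomorphism in each variable. For fixed $\bar h$, the kernel of $\beta(\cdot,\bar h)$ is definable, and it is normal in $H$ because it contains $K_1$. By $\alpha$-connectedness it has finite index in $K$. Proposition \ref{sym} now gives an open $H_1$ with $[K\cap H_1,{}_jH_1]\le K_{j+1}$. But then $[K\cap H_1,{}_{d-1}H_1]\le K_d=N$, contrary to the choice of $d$.

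So all $d$ factors have rank at least $\omega^\alpha$. Hence $\NM(K/N)\ge\omega^\alpha\cdot d$, and $d\le n$.
\end{proof}

\begin{theorem}\label{bound}
The group $H$ has an open nilpotent subgroup of class at most $n_1+\dots+n_k$. If $\alpha_k=0$, then $n_k$ may be replaced by $1$ in this bound.
\end{theorem}
\begin{proof}
By Fact \ref{kw} we may assume that $H$ is nilpotent. For $1\le i\le k$ consider the definable subgroups $K$ which are normal in some open $H_0$ with $\NM(H_0/K)<\omega^{\alpha_i}$, and let $N_i$ be one of minimal rank. After intersecting with a common open subgroup, we may assume that all $N_i$ are normal in $H$. By Fact \ref{lascar} each of these families is closed under finite intersections, so we may also assume
$$\{1\}=N_0\le N_1\le\dots\le N_k\le H.$$
By minimality and Fact \ref{lascar}(3), the group $N_i$ is $\alpha_i$-connected. Lemma \ref{leading} shows that $H/N_k$ is finite, and that $\NM(H/N_{i-1})<\omega^{\alpha_i}\cdot(n_i+1)$ for all $i$. So Lemma \ref{central} provides an open $H_0\le N_k$ with
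$$[N_i\cap H_0,{}_{n_i}H_0]\le N_{i-1}\cap H_0\qquad(1\le i\le k),$$
and $H_0$ has class at most $n_1+\dots+n_k$. If $\alpha_k=0$, then $H/N_{k-1}$ has finite rank, and by Fact \ref{kw} we can arrange that $[H_0,H_0]\le N_{k-1}$.
\end{proof}

\section{A compactified exterior square}
Fix an odd prime $p$; all vector spaces are over $\F=\F_p$. We regard $\La A$ as the space of skew tensors in $A\otimes A$, and identify its linear functionals with the alternating forms on $A$. For a linear map $\varphi$ and a tensor $\lambda$ we abbreviate $(\varphi\otimes\varphi)(\lambda)$ to $\varphi\lambda$. Recall that $\La A_1\cap\La A_2=\La(A_1\cap A_2)$ for subspaces $A_1,A_2$ of a common space. If $A\subseteq B$, we say that $\lambda\in\La B$ {\em vanishes modulo $A$} if its image in $\La(B/A)$ is zero.

\begin{definition}
A {\em system} is a vector space $B$ together with a subspace $\Omega(B)$ of $\La B$. A subspace $A$ of $B$ is a system with $\Omega(A)=\Omega(B)\cap\La A$. It is {\em strong}, written $A\le B$, if every element of $\Omega(B)$ which vanishes modulo $A$ lies in $\Omega(A)$.

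A {\em weak embedding} $\varphi:B\to M$ is an injective linear map with $\varphi\,\Omega(B)\subseteq\Omega(M)$. A {\em strong embedding} is an isomorphism onto a strong subspace.

A system {\em of type $(m,n)$} carries, in addition, $m$ functionals on $B$ and $n$ functionals on $\Omega(B)$, called its {\em labels}. Such a system $M$ is {\em rich} if it is the union of a countable chain of finite strong subspaces and has the following property: for every finite $A\le M$ and every finite system $B\ge A$ whose labels extend those of $A$, there is a strong label-preserving embedding $B\to M$ over $A$.
\end{definition}

\begin{lemma}\label{fraisse}
For each type there is a rich system, unique up to isomorphism. It remains rich when the labels are forgotten.
\end{lemma}
\begin{proof}
The relation $\le$ is transitive, $0$ is strong in every system, and $A\le C$ implies $A\le B$ whenever $A\subseteq B\subseteq C$. Given $A\le B$ and $A\le C$, put $D=B\oplus_AC$ and $\Omega(D)=\Omega(B)+\Omega(C)$. Since $D/B=C/A$, an element of $\Omega(D)$ which vanishes modulo $B$ lies in $\Omega(B)+\Omega(A)=\Omega(B)$. Thus $B\le D$, and likewise $C\le D$. As $\Omega(B)\cap\Omega(C)=\Omega(A)$, labels amalgamate as well. Existence now follows by Fra\"iss\'e's construction, and uniqueness by back-and-forth. The last assertion holds because labels on $A$ extend linearly to any $B\ge A$.
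\end{proof}

From now on $M$ is the rich system without labels, and $G=\mathrm{Aut}(M)$ with the topology of pointwise convergence. This Polish group acts continuously on the compact groups
$$V=\mathrm{Hom}(M,\F)\qquad\text{and}\qquad W=\mathrm{Hom}(\Omega(M),\F).$$
For $a,b\in V$ let $a\wedge b\in W$ be the restriction of $a\otimes b$ to $\Omega(M)$. This product is continuous, alternating, bilinear and $G$-equivariant. Let $W_0$ be the abstract subgroup generated by its values.

\begin{definition}
A tuple $(\bar a,\bar w)\in V^m\times W^n$ is {\em free} if $\bar a$ is linearly independent, and $\bar w$ is linearly independent modulo $W_0$.
\end{definition}

Our aim is to show that every free tuple turns $M$ into a rich system of type $(m,n)$. Since we have no control over the tuple, we shall embed whole families of copies of a system, and show that one of them must receive the right labels. These families are indexed by the cube $X=\{0,1\}^k\subseteq\F^k$, and $|x|$ denotes the number of non-zero coordinates of $x$. The first part of the next lemma is a known variant of Chevalley's theorem \cite{Sch}.

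\begin{lemma}\label{cube}
\begin{enumerate}
\item Let $f_1,\dots,f_s$ be polynomials of degree at most two on $\F^k$, where $k>2s(p-1)$. Then there is a non-zero $x\in X$ with $f_i(x)=f_i(0)$ for all $i$.
\item Let $A\le B$ be finite systems, and let a bar denote reduction modulo $A$. Given a linear map $\varphi:B\to E$, define
$$\varphi_x:B\to E\oplus(\bar B\otimes\F^k),\qquad\varphi_x(b)=\varphi(b)+\bar b\otimes x\qquad(x\in X).$$
If $y\in X$ and the tensors $\lambda_x\in\Omega(B)$ satisfy $\sum_x\bar\lambda_x\otimes(x-y)\otimes(x-y)=0$, then $\sum_x\varphi_x\lambda_x=\varphi_y\sum_x\lambda_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The polynomial $f=\prod_i\big(1-(f_i-f_i(0))^{p-1}\big)$ has degree less than $k$, so $\sum_{x\in X}(-1)^{|x|}f(x)=0$. As $f(0)=1$, some other term is non-zero.

(2) Put $z_i=x_i-y_i$, and note that $z_i=(1-2y_i)z_i^2$ for $x\in X$. Expanding $\varphi_x(b)=\varphi_y(b)+\bar b\otimes(x-y)$, we can thus absorb the linear terms into the quadratic ones and obtain
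$$\varphi_x\lambda=\varphi_y\lambda+\sum_{i,j}z_iz_j\Psi_{ij}(\lambda),$$
where the linear maps $\Psi_{ij}$ do not depend on $x$ and vanish on $\La A$. By hypothesis each $\sum_xz_iz_j\lambda_x$ vanishes modulo $A$, and so lies in $\Omega(A)$. Summing over $x$ gives the result.
\end{proof}

When $A=0$, $\Omega(B)=\La B$ and $\varphi$ is an inclusion, we write $\sigma_x(u)=u+u\otimes x$ in place of $\varphi_x(u)$.

\begin{lemma}\label{strong}
Equip $M$ with any finite tuple of labels. Let $A\le M$ be finite, and $B\ge A$ a finite labelled extension. If there is a weak label-preserving embedding $\varphi:B\to M$ over $A$, then there is a strong one.
\end{lemma}
\begin{proof}
Take a finite $E\le M$ containing $\varphi(B)$. In the notation of Lemma \ref{cube}, put
$$E'=E\oplus(\bar B\otimes\F^k),\qquad\Omega(E')=\Omega(E)+\sum_{x\in X}\varphi_x\Omega(B).$$
Consider $\nu=\mu+\sum_x\varphi_x\lambda_x$, with $\mu\in\Omega(E)$ and $\lambda_x\in\Omega(B)$. If $\nu$ vanishes modulo $E$, then Lemma \ref{cube}(2) with $y=0$ gives $\nu\in\Omega(E)$. Hence $E\le E'$.

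We claim that $\varphi_y$ is a strong embedding for every non-zero $y\in X$. Let $\pi$ be the quotient map modulo $\varphi_y(B)$. Its restriction to $E$ has kernel $A$, and its restriction to $\bar B\otimes\F^k$ is injective because $\varphi$ is. The images of these two spaces meet in $\pi(\bar B\otimes y)$. Suppose $\pi\nu=0$. Since $\pi\varphi_x(b)=\pi(\bar b\otimes(x-y))$, this means $\pi\mu+\pi t=0$, where
$$t=\sum_x\bar\lambda_x\otimes(x-y)\otimes(x-y)\in\La(\bar B\otimes\F^k).$$
It follows that $t\in\La(\bar B\otimes y)$, so $t=\bar\lambda\otimes y\otimes y$ for some $\lambda\in\Omega(B)$. Replacing $\lambda_0$ by $\lambda_0-\lambda$ and $\mu$ by $\mu+\varphi\lambda$, we leave $\nu$ unchanged and achieve $t=0$. Then $\mu$ vanishes modulo $A$, whence $\mu\in\Omega(A)$. By Lemma \ref{cube}(2) we get $\nu\in\varphi_y\Omega(B)$, which proves the claim.

Embed $E'$ strongly in $M$ over $E$. Evaluate the labels of $M$ on the images under $\varphi_x$ of fixed bases of $B$ and $\Omega(B)$. This gives polynomials in $x$ of degree at most two, whose number does not depend on $k$. If $k$ was chosen large enough, Lemma \ref{cube}(1) yields $y\ne0$ such that $\varphi_y$ induces the same labels as $\varphi_0=\varphi$.
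\end{proof}

To find weak embeddings we need subspaces on which the labels can be prescribed by linear algebra. Call a finite subspace $P$ of $M$ a {\em block} if $\La P\subseteq\Omega(M)$. Each $w\in W$ induces an alternating form on every block, and for $w\in W_0$ the ranks of these forms are bounded. The converse rests on the next lemma. Its proof is the familiar Schur complement argument for a matrix whose off-diagonal submatrices have small rank.

\begin{lemma}\label{schur}
Let $N=\bigoplus_{i\in I}E_i$ be finite-dimensional. For each $i$ let $t_i$ be an alternating form on $E_i$, regarded as a form on $N$, and let $\Delta\subseteq\La N$ be the common kernel of the $t_i$. Suppose that an alternating form $f$ on $N$ has rank at most $r$ on every subspace $S$ with $\La S\subseteq\Delta$. Then $f$ agrees on $\Delta$ with an alternating form of rank at most $3r$.
\end{lemma}
\begin{proof}
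Choose a maximal subspace $S=\bigoplus_i(S\cap E_i)$ such that $\La S\subseteq\Delta$ and $f$ is non-degenerate on $S$. Then $\dim S\le r$. Let $f_0$ be the pull-back of $f|_S$ under the $f$-orthogonal projection onto $S$, and put $f_1=f-f_0$. Let $T_i$ be the $t_i$-orthogonal of $S\cap E_i$ in $E_i$. Then $T=\bigoplus_iT_i$ has codimension at most $r$.

Let $u\in T_i$ and $v\in T_j$, where either $i\ne j$, or $i=j$ and $t_i(u,v)=0$. Then $f_1(u,v)=0$, as otherwise $S+\langle u,v\rangle$ would contradict the maximality of $S$. So distinct $T_i$ are $f_1$-orthogonal, and on $T_i$ the functional $f_1(u,\cdot)$ is always a multiple of $t_i(u,\cdot)$. The linear map $t_i(u,\cdot)\mapsto f_1(u,\cdot)$ is therefore well-defined, and it is a scalar $c_i$ since it preserves every line. Hence $f-f_0-\sum_ic_it_i$ vanishes on $T\times T$, and has rank at most $2r$. The form $f-\sum_ic_it_i$ is as required.
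\end{proof}

The second half of the following proof splits a form into seven pieces, a device reminiscent of polynomial secret sharing.

\begin{lemma}\label{blocks}
Suppose $(M,\bar a,\bar w)$ is rich of type $(m,n)$.
\begin{enumerate}
\item If $a\in V\setminus\langle\bar a\rangle$, there are blocks of arbitrarily large dimension on which $\bar a$ and $\bar w$ vanish, but $a$ does not.
\item If $w\in W\setminus(\langle\bar w\rangle+W_0)$, there are blocks on which $\bar a$ and $\bar w$ vanish and $w$ has arbitrarily large rank.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $e\in M$ with $\bar a(e)=0$ and $a(e)=1$, and a finite $E\le M$ containing $e$. For large finite spaces $Q$ and $Q'$ put
$$E'=E\oplus\F u\oplus Q\oplus Q',\qquad P=\F u\oplus Q,\qquad P'=\F(u+e)\oplus Q',$$
and $\Omega(E')=\Omega(E)+\La P+\La P'$. The spaces $P$ and $P'$ inject into $E'/E$, where they meet in a line. So the sum is direct and $E\le E'$. Extend the labels by zero on $P$ and $P'$, and embed $E'$ in $(M,\bar a,\bar w)$ over $E$. As one of $a(u)$ and $a(u+e)$ is non-zero, $P$ or $P'$ will do.

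(2) Intersecting a block with $\ker\bar a$ lowers the rank of a form by at most $2m$. So if the assertion fails, there is $r$ such that $w$ has rank at most $r$ on every block on which $\bar w$ vanishes.

Fix a finite $E\le M$. Let $\Omega_0=\Omega(E)\cap\ker\bar w$, and write $\Omega_0$ as the common kernel of a finite non-empty family $(t_i:i\in I)$ of alternating forms on $E$. Put $N=E^I$, with $t_i$ on the $i$-th summand, and define $\Delta$ as in Lemma \ref{schur}. If $\delta:E\to N$ is the diagonal map, then $\delta\lambda\in\Delta$ if and only if $\lambda\in\Omega_0$.

Take $k=3$ and $z=(1,1,1)$. Let $E'$ be the amalgam of the vector spaces $E\oplus(E\otimes\F^3)$ and $N$ in which $\sigma_z(u)$ is identified with $\delta(u)$ for all $u\in E$. Put
$$\Theta=\Delta+\sum_{x\in X\setminus\{0,z\}}\La(\sigma_xE),\qquad\Omega(E')=\Omega(E)+\Theta.$$
Since $\sigma_x\lambda$ is quadratic in $x$, we have
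\begin{equation}\tag{\dag}
\lambda=\sum_{x\ne0}(-1)^{|x|+1}\sigma_x\lambda\qquad\text{for all }\lambda\in\La E.
\end{equation}

We claim that an element $\nu=\mu+\sum_{x\ne0,z}\sigma_x\lambda_x$ of $\Theta$, with $\mu\in\Delta$, lies in $\Omega_0$ if it vanishes modulo $E$. The spaces $N$ and $E\otimes\F^3$ inject into $E'/E$, where they meet in the image of $\delta E$. So $\mu=\sigma_z\lambda_z$ for some $\lambda_z\in\Omega_0$, and $\sum_{x\ne0}\lambda_x\otimes x\otimes x=0$. The six tensors $x\otimes x$ with $x\ne0,z$ are linearly independent, and $\sum_x(-1)^{|x|}x\otimes x=0$. Therefore $\lambda_x=(-1)^{|x|+1}\lambda_z$ for all $x\ne0$, and $\nu=\lambda_z$ by $(\dag)$. This proves the claim.

Consequently $E\le E'$, and $\bar w$ extends to $\Omega(E')$ so as to vanish on $\Theta$. Extend $\bar a$ arbitrarily, and embed $E'$ in $(M,\bar a,\bar w)$ over $E$. Now $w$ has rank at most $r$ on each of the six blocks $\sigma_xE$ with $x\ne0,z$. By Lemma \ref{schur}, applied to any extension of $w|_\Delta$, it agrees on $\Delta$ with a form of rank at most $3r$. So by $(\dag)$ it agrees on $\Omega_0$ with an alternating form on $E$ of rank at most $9r$. In other words, there are $c_i\in\F$ and $u_j,v_j\in V$ such that
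$$w=\sum_{i=1}^nc_iw_i+\sum_{j=1}^{5r}u_j\wedge v_j\qquad\text{on }\Omega(E).$$
As $E$ runs through a chain with union $M$, the solutions form a decreasing chain of non-empty closed subsets of the compact space $\F^n\times V^{10r}$. A common solution shows that $w\in\langle\bar w\rangle+W_0$, a contradiction.
\end{proof}

\begin{proposition}\label{free}
If $(\bar a,\bar w)$ is free, then $(M,\bar a,\bar w)$ is rich. Hence any two free tuples of the same type lie in the same $G$-orbit.
\end{proposition}
\begin{proof}
The second assertion follows from the first and Lemma \ref{fraisse}. For the first we add one label at a time. So assume that $M$ is rich with the {\em old} labels $(\bar a,\bar w)$, and consider a {\em new} label, either $a\notin\langle\bar a\rangle$ or $w\notin\langle\bar w\rangle+W_0$. Let $A\le M$ be finite, and $B\ge A$ a finite extension carrying all labels; write $a_B$ or $w_B$ for its new label. By Lemma \ref{strong} it suffices to find a weak label-preserving embedding of $B$ over $A$. Put $\bar B=B/A$, and identify $\Omega(B)/\Omega(A)$ with its image $\bar\Omega$ in $\La\bar B$.

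We begin by choosing a block $P$ on which the old labels vanish, and injective linear maps $\theta_1,\dots,\theta_l:\bar B\to P$ with independent images.

If the new label is $a$, Lemma \ref{blocks}(1) allows us to do this in such a way that every functional on $\bar B$ is of the form $a\circ\theta_i$.

If it is $w$, let $Z$ be the dual of $\bar\Omega$. For large $l$ there is a family $(q_{ij}:1\le i<j\le l)$ in $Z$ such that
\begin{equation}\tag{\ddag}
\text{for all }\epsilon_0,\dots,\epsilon_l\in Z\text{ there are }1\le i<j\le l\text{ with }\epsilon_i+\epsilon_j-\epsilon_0+q_{ij}=0.
\end{equation}
Indeed, the proportion of families which fail is at most $|Z|^{l+1}(1-1/|Z|)^{l(l-1)/2}$. Let $\iota_i:\bar B\to\bar B^l$ be the coordinate embeddings. For $i<j$ the maps $\iota_i\otimes\iota_j+\iota_j\otimes\iota_i$ embed $\bar\Omega$ in independent subspaces of $\La(\bar B^l)$, so some alternating form on $\bar B^l$ induces all the $q_{ij}$. An alternating space of dimension $d$ embeds in every alternating space of rank at least $2d$. By Lemma \ref{blocks}(2) we can thus choose $P$ and the $\theta_i$ with
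$$w\big((\theta_i\otimes\theta_j+\theta_j\otimes\theta_i)(\bar\lambda)\big)=q_{ij}(\bar\lambda)\qquad(\bar\lambda\in\bar\Omega,\ i<j).$$

In either case, take a finite $E\le M$ containing $A+P$, and take $k$ large compared with $\dim P$. Put
$$F=E\oplus(P\otimes\F^k),\qquad\Omega(F)=\Omega(E)+\sum_{x\in X}\La(\sigma_xP).$$
Then $E\le F$ by Lemma \ref{cube}(2). The projection $F\to E$ maps $\Omega(F)$ onto $\Omega(E)$, and we use it to pull back the old labels to $F$. They vanish on every $\sigma_xP$.

For each non-zero $x\in X$ take a copy $\psi_x:B\to B_x$ of $B$ over $A$, and let $F'$ be the amalgam over $A$ of the vector spaces $F$ and all $B_x$. Set $\theta_0=0$, and
$$\psi_{x,i}(b)=\psi_x(b)+\sigma_x\theta_i(\bar b),\qquad\Omega(F')=\Omega(F)+\sum_{x\ne0}\sum_{i=0}^l\psi_{x,i}\Omega(B).$$
Suppose that $\mu+\sum_{x,i}\psi_{x,i}\lambda_{x,i}$ vanishes modulo $E$, where $\mu\in\Omega(F)$ and $\lambda_{x,i}\in\Omega(B)$. We have $F'/E=(P\otimes\F^k)\oplus\bigoplus_x\bar B_x$. Since $\theta_1,\dots,\theta_l$ are injective with independent images, the component in $\bar B_x\otimes(P\otimes\F^k)$ shows that $\bar\lambda_{x,i}=0$ for $i\ge1$. The component in $\bar B_x\otimes\bar B_x$ then gives $\bar\lambda_{x,0}=0$. So all $\lambda_{x,i}$ lie in $\Omega(A)$. It follows that $E\le F'$, and that the sum defining $\Omega(F')$ is direct modulo $\Omega(A)$. We can therefore extend the old labels to $F'$ so that every $\psi_{x,i}$ preserves them.

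Embed $F'$ in $(M,\bar a,\bar w)$ over $E$. By Lemma \ref{cube}(1) there is a non-zero $x\in X$ such that $\sigma_x:P\to M$ preserves the new label as well. We fix this $x$.

If the new label is $a$, then $a\circ\psi_x-a_B$ vanishes on $A$, and so is induced by $-a\circ\theta_i$ for some $i$. Then $\psi_{x,i}$ preserves all labels.

If it is $w$, put $\epsilon_i(\bar\lambda)=w(\psi_{x,i}\lambda)-w_B(\lambda)$, and choose $i<j$ as in $(\ddag)$. The map $\psi(b)=\psi_x(b)+\sigma_x(\theta_i+\theta_j)(\bar b)$ is injective and fixes $A$, and for $\lambda\in\Omega(B)$ we have
$$\psi\lambda=\psi_{x,i}\lambda+\psi_{x,j}\lambda-\psi_{x,0}\lambda+\sigma_x\big((\theta_i\otimes\theta_j+\theta_j\otimes\theta_i)(\bar\lambda)\big).$$
So $\psi$ is a weak embedding which preserves the old labels. Moreover
$$w(\psi\lambda)-w_B(\lambda)=(\epsilon_i+\epsilon_j-\epsilon_0+q_{ij})(\bar\lambda)=0,$$
so it preserves the new one too.
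\end{proof}

\begin{theorem}\label{example}
Let $H=V\times W$, with multiplication
$$(a,w)(b,w')=(a+b,\ w+w'+a\wedge b).$$
Then $H$ is a small $nm$-stable compact $G$-group of rank $\omega+1$. It is nilpotent of class two and exponent $p$, and is not abelian-by-finite.
\end{theorem}
\begin{proof}
Clearly $H$ is a compact $G$-group of exponent $p$, in which $[(a,w),(b,w')]=(0,2\,a\wedge b)$ is central. If $\bar a\in V^m$ is linearly independent, then $(M,\bar a)$ is rich, so there is a block $P$ on which $\bar a$ restricts to a basis of the dual of $P$. Hence the natural map $\La V\to W_0$ is an isomorphism. As $V$ is infinite, any subgroup of finite index in $H$ contains two elements with independent first coordinates, and these do not commute.

Next, $W_0$ is meagre. By Lemma \ref{fraisse} there is $w\in W$ such that $(M,w)$ is rich. This $w$ has unbounded rank on blocks, so $W_0\ne W$. On the other hand $W_0$ separates the points of $\Omega(M)$, and so is dense. Thus $W_0$ has empty interior, and it is a countable union of compact sets. It follows that, for any free tuple $\bar c$, the tuples $\bar e\in V^i\times W^j$ such that $\bar c\bar e$ is free form a comeagre set.

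Call a subgroup $V'\times W'$ a {\em hull} if $V'$ and $W'$ are finite subspaces with $W'\cap W_0=\La V'$. A hull is generated by a free tuple, namely a basis of $V'$ together with a basis of a complement of $\La V'$ in $W'$. Every finite $C\subseteq H$ lies in a hull. Indeed, let $W_1$ be the span of its second coordinates, choose $V'$ containing its first coordinates with $W_1\cap W_0\subseteq\La V'$, and put $W'=W_1+\La V'$. So every finite tuple of $H$ consists of words in some free tuple. By Proposition \ref{free} its orbit is determined by these words and the type of the free tuple. Hence $H$ is small.

It remains to compute the rank. Hulls are closed under intersection, so there is a least hull $V_C\times W_C$ containing $C$. It is finite and $G_C$-invariant, so its pointwise stabiliser is open in $G_C$. For $h=(a,w)$ put
$$d(h/C)=\begin{cases}
\omega+1&\text{if }w\notin W_C+W_0\text{ and }a\notin V_C,\\
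\omega&\text{if }w\notin W_C+W_0\text{ and }a\in V_C,\\
\dim(V_{Ch}/V_C)&\text{if }w\in W_C+W_0.
\end{cases}$$
Let $D\supseteq C$ be finite, and choose free tuples $\bar c$, $\bar c\bar d$ and $\bar c\bar e$ generating the least hulls of $C$, $D$ and $Ch$ respectively. We claim that $d(h/D)\le d(h/C)$, and that $\bar c\bar d\bar e$ is free in case of equality. If $w\notin W_C+W_0$ this is immediate, since we may take $\bar e=(a,w)$ or $\bar e=(w)$. Otherwise $w\in W_C+\La V_{Ch}$, and $\bar e$ is a basis of $V_{Ch}$ over $V_C$. With $V'=V_D+V_{Ch}$, the group $V'\times(W_D+\La V')$ is then a hull containing $Dh$, so $V_{Dh}=V'$. Thus $d(h/D)\le d(h/C)$, and equality means that $\bar e$ is independent over $V_D$. This proves the claim.

Suppose that $\bar c\bar d\bar e$ is free. By Proposition \ref{free} the orbits of $\bar e$ under $G_{\bar c}$ and under $G_{\bar c\bar d}$ are both comeagre. By Effros' theorem the map $g\mapsto g\bar e$ from $G_{\bar c}$ onto the first orbit is open. Hence the preimage of the second orbit, which is $G_{\bar c\bar d}G_{\bar c\bar e}$, is comeagre in $G_{\bar c}$. This set is contained in $G_DG_{Ch}$, and $G_{\bar c}$ is open in $G_C$. So $h$ is $nm$-independent of $D$ over $C$.

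We have shown that $d$ drops in every dependent extension. By induction $\NM(h/C)\le d(h/C)$, so $H$ is $nm$-stable of rank at most $\omega+1$. As $H$ is not abelian-by-finite, Theorem \ref{bound} excludes any smaller rank.
\end{proof}

\begin{corollary}
There is a small $nm$-stable compact $G$-ring of rank $\omega+1$ which has no null subring of finite index.
\end{corollary}
\begin{proof}
Give the additive group $V\times W$ the product $(a,w)(b,w')=(0,a\wedge b)$. Smallness and rank depend only on the action of $G$, and elements with independent first coordinates have non-zero product.
\end{proof}

\begin{remark}
We do not know whether the bound of Theorem \ref{bound} is ever attained when it exceeds two, nor whether there is a counterexample to Krupi\'nski's conjecture of rank $\omega\cdot2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ba} A. Baudisch, {\em A new uncountably categorical group}, Trans. Amer. Math. Soc. 348 (1996).
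\bibitem{BL} C. Berline and D. Lascar, {\em Superstable groups}, Ann. Pure Appl. Logic 30 (1986).
\bibitem{DK} J. Dobrowolski and K. Krupi\'nski, {\em Locally finite profinite rings}, J. Algebra 401 (2014); arXiv:1306.5970.
\bibitem{Ef} E. G. Effros, {\em Transformation groups and $C^*$-algebras}, Ann. of Math. 81 (1965).
\bibitem{K1} K. Krupi\'nski, {\em Some model theory of Polish structures}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{K2} K. Krupi\'nski, {\em On relationships between algebraic properties of groups and rings in some model-theoretic contexts}, J. Symbolic Logic 76 (2011); arXiv:1007.0532.
\bibitem{KW} K. Krupi\'nski and F. O. Wagner, {\em Small, $nm$-stable compact $G$-groups}, Israel J. Math. 194 (2013); arXiv:1006.5139.
\bibitem{Ne} L. Newelski, {\em Small profinite groups}, J. Symbolic Logic 66 (2001).
\bibitem{PW} D. Palac\'in and F. O. Wagner, {\em A Fitting theorem for simple theories}, Bull. Lond. Math. Soc. 48 (2016).
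\bibitem{Sch} S. H. Schanuel, {\em An extension of Chevalley's theorem to congruences modulo prime powers}, J. Number Theory 6 (1974).
\bibitem{Wa} F. O. Wagner, {\em Small profinite $m$-stable groups}, Fund. Math. 176 (2003).
\end{thebibliography}

\end{document}
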